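\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title{Formal group laws and absolute cohomology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\un}{\mathbf 1}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\HH}{\mathbf H}
\newcommand{\HZ}{\mathbf H\ZZ}
\newcommand{\LL}{\mathcal L}
\newcommand{\Fr}{\mathsf F}
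\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\td}{Td}

\begin{document}

\begin{abstract}
We prove that every graded formal group law, over any commutative ring, is the formal group law of an oriented absolute ring spectrum. This answers a question of D\'eglise. The spectrum is an $E_\infty$-ring and has a universal property. It is absolutely pure wherever algebraic cobordism is, and its geometric part is the free theory of Levine and Morel. In characteristic $p$ and with $p$-local coefficients, we show that Landweber's construction needs no exactness hypothesis. Over a perfect field we obtain, for all formal group laws, a Riemann-Roch theorem for zero-cycles without $p$ in the denominators.
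\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent\textbf{History.}
Quillen attached a formal group law to every complex oriented cohomology theory, and proved that the law of cobordism is the universal one \cite{Qui69}. Much of stable homotopy theory since then has been an attempt to go in the other direction. Landweber \cite{Lan} produced a cohomology theory from any law satisfying a flatness condition. Without that condition there are real obstructions. For instance, an $E_\infty$-ring in which $p=0$ is a sum of Eilenberg-Mac Lane spectra \cite{Ste}, so no Morava K-theory of finite positive height is an $E_\infty$-ring.

In algebraic geometry, Levine and Morel \cite{LM} attach to \emph{every} formal group law $(R,F)$ the \emph{free theory} $\Omega^*\otimes_LR$, where $L$ is the Lazard ring. But its localization sequence is only right exact, so it has no residue morphisms. On the other side, D\'eglise \cite{Deg} builds Chern classes, Gysin morphisms, residues and Riemann-Roch formulas on regular schemes, starting from an absolutely pure oriented ring spectrum. In \cite[\S5.1]{Deg} he leaves open the question of whether every formal group law comes from an orientable ring spectrum. Over $\ZZ$, the general source of such spectra has been the motivic Landweber theorem \cite{NSO}; see also \cite{LYZ}.

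\bigskip
\noindent\textbf{Realization of formal group laws.}
We answer this question positively, with no hypothesis on the law.

\begin{thmi}\label{thmA}
Let $(R,F)$ be a graded formal group law. There is an oriented absolute $E_\infty$-ring spectrum $\HH(F)$ with the following properties.
\begin{enumerate}
\item One has $\HH(F)^{**}(\Spec\ZZ)=R$, and the formal group law of $\HH(F)$ is $F$.
\item Let $X$ be a regular scheme which either {\rm(a)} lies over a field, or {\rm(b)} is smooth over a Dedekind scheme, or {\rm(c)} has all its positive residue characteristics invertible in $R$. Then for every closed subset $Z\subset X$,
$$\HH(F)^{2*,*}_Z(X)\simeq\MGL^{2*,*}_Z(X)\otimes_LR,$$
and $\HH(F)^{a,b}_Z(X)=0$ for $a>2b$.
\item The spectrum $\HH(F)$ is absolutely pure over the regular schemes of type {\rm(a)}, and over those of type {\rm(c)}.
\end{enumerate}
\end{thmi}

In particular, every free theory extends to a multiplicative theory with long exact localization sequences. The realization is also rigid.

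\begin{thmi}\label{thmB}
The construction $F\mapsto\HH(F)$ is an equivalence between the category of graded formal group laws and the category of orientable cellular absolute ring spectra whose coefficients over $\ZZ$ lie in bidegrees $(2*,*)$. This holds both for ring spectra up to homotopy and for $E_\infty$-ring spectra.
\end{thmi}

Thus every strict isomorphism of formal group laws comes from a morphism of ring spectra, and gives a Riemann-Roch formula for Gysin morphisms and for residues (Corollary \ref{cor:RR}).

\bigskip
\noindent\textbf{At the characteristic.}
Away from the bidegrees $(2*,*)$, the spectrum $\HH(F)$ differs from the classical spectra, when those exist. The obstruction recalled above shows that some difference is unavoidable. At the characteristic, this obstruction disappears.

\begin{thmi}\label{thmC}
Over $\FF_p$, the spectrum $\MGL_{(p)}$ is an $E_\infty$-algebra over the ordinary graded ring $L_{(p)}$. For every graded formal group law over a $\ZZ_{(p)}$-algebra $R$, the derived tensor product $\MGL_{(p)}\otimes_{L_{(p)}}R$ is an $E_\infty$-ring spectrum realizing it, with $q$-th slice $\HZ\otimes R_q(q)[2q]$.
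\end{thmi}

Comparing a formal group law with the additive one usually requires its logarithm, and this is where the denominators of the Todd class come from. For zero-cycles over a perfect field, the characteristic can be removed from these denominators.

\begin{thmi}\label{thmD}
Let $X$ be a separated scheme of finite type over a perfect field of characteristic $p$, and let $(R,F)$ be a graded formal group law over a $\ZZ_{(p)}$-algebra. The class map $\CH_0(X)\otimes R\to\HH(F)^{\BM}_{2*,*}(X)$ has a canonical retraction. It commutes with proper pushforwards, with restrictions to open subschemes and with all morphisms of formal group laws.
\end{thmi}

It follows that all congruences modulo powers of $p$ between Chern numbers already hold in $\CH_0(X)$, for any smooth $X$ (Corollary \ref{cor:HS}). The same proof shows that $\CH_0(X)\to G_0(X)$ is $p$-locally a split injection (Corollary \ref{cor:G}).

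\bigskip
\noindent\textbf{Comparison with earlier work.}
The idea that truncating with respect to the Chow degree makes motivic homotopy theory algebraic is due to Gheorghe, Wang and Xu \cite{GWX} and to Bachmann, Kong, Wang and Xu \cite{BKWX}. Over a field, with the exponential characteristic inverted, the existence of a realization can be extracted from \cite{BKWX}. Theorems \ref{thmA} and \ref{thmB} apply this idea integrally over $\Spec\ZZ$. Their proofs are short, because they rest on two recent theorems: the integral Hopkins-Morel isomorphism of Bachmann and Hopkins \cite{BH26}, and the purity theorem of Jin \cite{Jin}.

Theorem \ref{thmC} is a direct consequence of \cite{BH26} and of our construction. The description of morphisms in Theorem \ref{thmB} parallels the classification of stable multiplicative operations between free theories, for which we refer to \cite{Vis}. The decomposition of $G_0\otimes\QQ$ into eigenspaces of Frobenius is classical in local algebra \cite{Rob}, and Theorem \ref{thmD} is a $p$-integral form of it. Related integrality statements are studied in \cite{Hau} and \cite{ELW}.

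This paper stops short of the harder integral problems of the subject. We prove nothing about absolute purity at the residue characteristic of a scheme of mixed characteristic, nor about integral duality in characteristic $p$.

\subsection*{Outline of the work}
Section \ref{sec:MGL} computes algebraic cobordism in Chow degrees at most one. In Section \ref{sec:real} we construct $\HH(F)$ and prove Theorems \ref{thmA} and \ref{thmB}. Section \ref{sec:char} treats characteristic $p$ and contains Theorems \ref{thmC} and \ref{thmD}, with their applications.

\section*{Notations and conventions}

Schemes are noetherian of finite dimension. We regard $\SH(S)$ as a symmetric monoidal stable $\infty$-category, and we put $\E\langle n\rangle=\E(n)[2n]$. An \emph{absolute spectrum} is an object of $\SH(\ZZ)$, pulled back to every scheme. A \emph{ring spectrum} is a commutative monoid in the homotopy category. We say \emph{$E_\infty$-ring spectrum} for a commutative algebra in the $\infty$-category.

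A spectrum is \emph{cellular} if it lies in the localizing subcategory generated by the spheres $\un\langle n\rangle$, $n\in\ZZ$. The spectrum $\MGL$ is cellular \cite{DI}. The \emph{Chow degree} of a group $\E^{a,b}_Z(X)$ is $2b-a$, and the part of Chow degree zero is the \emph{geometric part}.

A \emph{graded formal group law} $(R,F)$ is a commutative graded ring $R=\bigoplus_{n\in\ZZ}R_n$ with a commutative one-dimensional formal group law $F=\sum a_{ij}x^iy^j$ such that $a_{ij}\in R_{i+j-1}$. This is the same as a graded algebra over the Lazard ring $L$. We place $R_n$ in cohomological bidegree $(-2n,-n)$. A \emph{morphism} $(R,F)\to(R',F')$ is a pair $(u,\theta)$, where $u:R\to R'$ is a graded ring homomorphism and $\theta(t)=t+\sum_{i>0}\theta_it^{i+1}$, with $\theta_i\in R'_i$, satisfies
$$\theta\big((u_*F)(x,y)\big)=F'\big(\theta(x),\theta(y)\big).$$

\section{Cobordism in low Chow degrees}\label{sec:MGL}

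\subsection{Fields}

\begin{num}\label{num:HM}
Let $x_1,x_2,\ldots$ be homogeneous polynomial generators of $L$. The Hopkins-Morel theorem asserts that the canonical map
\begin{equation}\label{eq:HM}
\MGL/(x_1,x_2,\ldots)\longrightarrow\HZ
\end{equation}
is an isomorphism. It is proved in \cite{Hoy} away from the characteristic, and in \cite[Th.~7.2]{BH26} in general.

By \cite{Spi}, it implies that over a field the $q$-th slice of $\MGL$ is $\HZ\otimes L_q\langle q\rangle$, compatibly with the action of $L$. It also implies that the $q$-th effective cover of $\MGL$ is a homotopy colimit of spectra $\MGL\langle i\rangle$ with $i\geq q$, hence is $q$-connective. For a field $\kappa$, the slice spectral sequence
\begin{equation}\label{eq:slice}
H^{a+2q,b+q}(\kappa,\ZZ)\otimes L_q\ \Longrightarrow\ \MGL^{a,b}(\kappa)
\end{equation}
therefore converges, with a finite filtration in each bidegree (compare \cite[\S8]{Hoy}).
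\end{num}

\begin{prop}\label{prop:fields}
For every field $\kappa$, one has $\MGL^{a,b}(\kappa)=0$ for $a>2b$. There are $L$-linear isomorphisms, natural in $\kappa$,
$$L_n\simeq\MGL^{-2n,-n}(\kappa),\qquad\kappa^\times\otimes L_n\simeq\MGL^{1-2n,1-n}(\kappa).$$
\end{prop}

\begin{proof}
The group $H^{s,t}(\kappa,\ZZ)$ vanishes if $t<0$, if $s>t$, or if $t=0$ and $s\neq0$. A nonzero term of \eqref{eq:slice} thus has Chow degree $2t-s\geq t\geq0$, which is also the Chow degree of its abutment. The only terms of Chow degree $0$ come from $H^{0,0}=\ZZ$, and the only terms of Chow degree $1$ come from $H^{1,1}=\kappa^\times$.

A differential raises $t$ and lowers the Chow degree by one. A term with $(s,t)=(0,0)$ can therefore neither support nor receive a nonzero differential. A term with $(s,t)=(1,1)$ maps to terms of Chow degree $0$ with $t>1$, and receives maps from terms of Chow degree $2$ with $t\leq0$. All of these vanish.
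\end{proof}

\subsection{Regular schemes}

\begin{num}\label{num:purity}
Let $i:Z\to X$ be a closed immersion of regular schemes, with normal bundle $N$. A spectrum $\E$ over $X$ is \emph{pure along $i$} if the purity transformation $i^*\E\otimes\Th(-N)\to i^!\E$ of \cite[\S4.3]{DJK} is invertible. The spectra which are pure along $i$ form a localizing subcategory stable under twists.

This transformation is compatible with composition and with transversal pullback. Applying this to the deformation to the normal bundle, one sees that purity along all closed immersions in one of the classes of regular schemes used below implies absolute purity in the sense of \cite[Def.~1.3.2]{Deg}. We use the following results.
\begin{enumerate}
\item[(P1)] $\MGL$ is pure along every closed immersion of regular schemes over a field \cite[App.~C]{DFJK}.
\item[(P2)] $\MGL$ is pure along the immersion of a closed point in a Dedekind scheme. This is deduced in \cite{Jin} from \cite{BH26} and \cite{FS}.
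\item[(P3)] If a set of primes $\mathcal P$ contains the positive residue characteristics of $X$, then $\MGL[\mathcal P^{-1}]$ is pure along $i$ \cite{Jin}.
\end{enumerate}
\end{num}

\begin{prop}\label{prop:regular}
Let $X$ be a regular scheme, $Z\subset X$ a closed subset and $\mathcal P$ a set of primes. Assume that $X$ lies over a field, or is smooth over a Dedekind scheme, or has all its positive residue characteristics in $\mathcal P$. Then $\MGL^{a,b}_Z(X)[\mathcal P^{-1}]=0$ for $a>2b$.
\end{prop}

\begin{proof}
For every $x\in X$, the spectrum $\MGL[\mathcal P^{-1}]$ is pure along the closed point of $\Spec\mathcal O_{X,x}$. In the first and third cases this is (P1) and (P3). In the second case, it is (P1) if $x$ lies in a generic fiber. Otherwise we factor the immersion through the closed fiber containing $x$, and use (P2), smooth base change and (P1).

The coniveau spectral sequence converging to $\MGL^{a,b}_Z(X)[\mathcal P^{-1}]$ is thus made of the groups $\MGL^{a-2c,b-c}(\kappa(x))[\mathcal P^{-1}]$, where $x\in Z$ has codimension $c$ in $X$. They vanish by Proposition \ref{prop:fields}.
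\end{proof}

\begin{cor}\label{cor:Z}
One has $\MGL^{a,b}(\ZZ)=0$ for $a>2b$, and the map $L\to\MGL^{2*,*}(\ZZ)$ is an isomorphism.
\end{cor}

\begin{proof}
The first assertion is a case of the proposition. By (P2) there is an exact sequence of $L$-modules
$$\bigoplus_p\MGL^{2*-2,*-1}(\FF_p)\longrightarrow\MGL^{2*,*}(\ZZ)\longrightarrow\MGL^{2*,*}(\QQ).$$
By Proposition \ref{prop:fields}, the summand indexed by $p$ is generated by $1$. The image of $1$ is the first Chern class of the principal divisor $(p)$, which is zero. So the second map is injective. Its composite with $L\to\MGL^{2*,*}(\ZZ)$ is bijective, again by Proposition \ref{prop:fields}.
\end{proof}

\section{Realization of formal group laws}\label{sec:real}

\subsection{The spectrum of coefficients}

\begin{num}
Let $\Gr$ be the $\infty$-category of $\ZZ$-graded spectra, with the convolution tensor product and the degreewise $t$-structure. Its heart is the category of graded abelian groups, with no sign in the symmetry. Commutative graded rings are thus the discrete $E_\infty$-algebras of $\Gr$.

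Let $S$ be a scheme. The spectrum $\MGL\langle n\rangle$ is the motivic Thom spectrum of the rank $n$ component of K-theory, and the Thom spectrum functor is symmetric monoidal. So the periodic cobordism spectrum $(\MGL\langle n\rangle)_{n\in\ZZ}$ is a graded $E_\infty$-algebra \cite[\S16]{BH21}. Its multiplication maps
$$\MGL\langle m\rangle\otimes_{\MGL}\MGL\langle n\rangle\longrightarrow\MGL\langle m+n\rangle$$
are invertible. It therefore defines a symmetric monoidal functor from $\ZZ$ to $\Mod_{\MGL}(\SH(S))$, which extends by colimits to $\Gr$. The right adjoint $\Gamma$ of this extension is lax symmetric monoidal, and
$$\Gamma(\E)_n=\map(\un\langle n\rangle,\E),\qquad\pi_j\Gamma(\E)_n=\E^{-2n-j,-n}(S).$$
Note that the homotopical degree $j$ is the Chow degree.

Put $\LL_S=\Gamma(\MGL_S)$. This is an $E_\infty$-algebra in $\Gr$, and we obtain a symmetric monoidal functor
$$\Phi_S:\Mod_{\LL_S}(\Gr)\longrightarrow\Mod_{\MGL}(\SH(S)),\qquad N\longmapsto\MGL\otimes_{\LL_S}N,$$
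which is left adjoint to $\Gamma$. More generally, for an $S$-scheme $X$ and an object $C$ of $\SH(X)$, we put $\Gamma(C;\E)_n=\map(C\langle n\rangle,\E_X)$.
\end{num}

\begin{lm}\label{lm:proj}
If $C$ is compact, the natural map
$$\Gamma(C;\MGL)\otimes_{\LL_S}N\longrightarrow\Gamma(C;\Phi_SN)$$
is an isomorphism for every $N$. In particular, $\Phi_S$ is a symmetric monoidal equivalence onto the localizing subcategory generated by the modules $\MGL\langle n\rangle$, with inverse $\Gamma$.
\end{lm}

\begin{proof}
Both sides commute with colimits in $N$ and with shifts of the grading, and the map is invertible for $N=\LL_S$. Taking $C=\un_S$, we see that the unit $N\to\Gamma\Phi_SN$ is invertible. So $\Phi_S$ is fully faithful. As it preserves colimits, its image is as stated.
\end{proof}

\subsection{Construction and cohomology}

\begin{df}\label{df:H}
Let $S$ be $\Spec\ZZ$ or the spectrum of a field. By Corollary \ref{cor:Z} and Proposition \ref{prop:fields}, the algebra $\LL_S$ is connective and $\pi_0\LL_S=L$. A graded formal group law $(R,F)$ thus gives morphisms of $E_\infty$-algebras
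$$\LL_S\longrightarrow\pi_0\LL_S=L\longrightarrow R.$$
We put $\HH_S(F)=\Phi_S(R)$. This is an $E_\infty$-algebra over $\MGL_S$, and we orient it by the image of the orientation of $\MGL_S$. We write $\HH(F)$ for the absolute spectrum $\HH_{\Spec\ZZ}(F)$.
\end{df}

\begin{rem}
The same formula makes no sense in topology. There the spectra $\map(S^{2n},\mathbf{MU})$ are not connective for $n>0$, so that there is no truncation map to $L$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) By Lemma \ref{lm:proj}, $\Gamma(\HH(F))=R$ as an $\LL_\ZZ$-algebra. So the coefficient ring of $\HH(F)$ is $R$, and $\MGL\to\HH(F)$ induces the classifying map $L\to R$ on geometric parts. This map preserves orientations, hence carries the universal law to the law of $\HH(F)$. The latter is therefore $F$.

(2) Let $\mathcal P$ be the set of primes invertible in $R$, and let $C$ be the suspension spectrum of $X/(X-Z)$. It is compact, so Lemma \ref{lm:proj} gives
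$$\Gamma(C;\HH(F))\simeq\Gamma(C;\MGL)[\mathcal P^{-1}]\otimes_{\LL_\ZZ}R.$$
By Proposition \ref{prop:regular}, this is a tensor product of connective modules over a connective algebra. It is therefore connective, and its $\pi_0$ is the ordinary tensor product of the groups $\pi_0$ over $L$. These are the two assertions.

(3) The module $R$ lies in the localizing subcategory generated by the shifts of $\LL_\ZZ[\mathcal P^{-1}]$. Hence $\HH(F)$ lies in the one generated by the twists of $\MGL[\mathcal P^{-1}]$, and is pure along every immersion along which $\MGL[\mathcal P^{-1}]$ is. We conclude by (P1) and (P3).
\end{proof}

\begin{ex}
For every field $\kappa$ we get $\HH(F)^{2*,*}(\kappa)=R$. Over a field of characteristic zero, Levine's comparison theorem \cite{Lev} identifies the geometric part of $\HH(F)$ with the free theory $\Omega^*\otimes_LR$. The groups of positive Chow degree continue its localization sequence to the left.
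\end{ex}

\subsection{The universal property}

\begin{num}
Call an absolute ring spectrum $\E$ \emph{admissible} if it is cellular and orientable, and if $\E^{a,b}(\ZZ)=0$ for $a>2b$. An orientation $c$ of $\E$ defines a graded formal group law $F_\E$ over $R_\E=\E^{2*,*}(\ZZ)$. Each $\HH(F)$ is admissible.

Let $(R',F')$ be a graded formal group law and let $c'$ be the orientation of $\HH(F')$. A morphism of ring spectra $\varphi:\E\to\HH(F')$ induces a homomorphism $u:R_\E\to R'$. As $\varphi(c)$ is an orientation, there is a unique series $\theta$ such that $c'=\theta(\varphi(c))$. The pair $(u,\theta)$ is a morphism of graded formal group laws \cite[\S5.1]{Deg}.
\end{num}

\begin{thm}\label{thm:univ}
Let $(\E,c)$ be an oriented admissible ring spectrum. The map $\varphi\mapsto(u,\theta)$ is a bijection from the morphisms of ring spectra $\E\to\HH(F')$ to the morphisms $(R_\E,F_\E)\to(R',F')$.

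If $\E$ is an $E_\infty$-ring spectrum, the space of $E_\infty$-morphisms $\E\to\HH(F')$ is discrete and is identified with the same set.
\end{thm}

\begin{proof}
For a cellular spectrum $\mathbb A$, put $M(\mathbb A)=\Gamma(\MGL\otimes\mathbb A)$. The module $\MGL\otimes\mathbb A$ lies in the image of $\Phi_\ZZ$. By Lemma \ref{lm:proj}, $M$ is a symmetric monoidal functor to $\LL_\ZZ$-modules, and maps $\mathbb A\to\HH(F')$ correspond to $\LL_\ZZ$-linear maps $M(\mathbb A)\to R'$. As $R'$ is discrete, we obtain
\begin{equation}\label{eq:maps}
\Hom(\mathbb A,\HH(F'))\simeq\Hom_L(\pi_0M(\mathbb A),R')
\end{equation}
whenever $M(\mathbb A)$ is connective.

Since $\E$ is oriented, the coefficient ring of $\MGL\otimes\E$ is $\E^{**}(\ZZ)[b_1,b_2,\ldots]$, with $b_i$ in bidegree $(-2i,-i)$. The orientation coming from $\MGL$ is $b(c)$, where $b(t)=t+\sum b_it^{i+1}$ \cite[\S6]{NSO}. So $M(\E)$ is connective and $\pi_0M(\E)=R_\E[b]$. Its $L$-algebra structure classifies the law $b\big(F_\E(b^{-1}(x),b^{-1}(y))\big)$.

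It follows that $M(\E\otimes\E)$ is connective, with $\pi_0$ equal to $R_\E[b]\otimes_LR_\E[b]$. Apply \eqref{eq:maps} to $\un$, $\E$ and $\E\otimes\E$. We find that morphisms of ring spectra $\varphi:\E\to\HH(F')$ correspond to graded $L$-algebra homomorphisms $v:R_\E[b]\to R'$.

A graded ring homomorphism $v$ is determined by its restriction $u$ to $R_\E$ and by the series $\theta=v_*b$. It is $L$-linear exactly when $(u,\theta)$ is a morphism to $(R',F')$. Finally, $v$ is the effect on coefficients of the $\MGL$-linear extension $\MGL\otimes\E\to\HH(F')$ of $\varphi$. This extension sends $b(c)$ to $c'$, so that $c'=\theta(\varphi(c))$, as required.

Suppose now that $\E$ is an $E_\infty$-ring spectrum. The space of $E_\infty$-morphisms $\E\to\HH(F')$ is the space of $\MGL$-algebra morphisms $\MGL\otimes\E\to\HH(F')$. By Lemma \ref{lm:proj}, it is the space of $\LL_\ZZ$-algebra morphisms $M(\E)\to R'$. The source is connective and the target is discrete, so this space is again the set of homomorphisms $v$.
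\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Taking $\E=\HH(F)$ in Theorem \ref{thm:univ} defines $\HH$ on morphisms and shows that it is fully faithful, in both senses.

Let $\E$ be an orientable cellular ring spectrum with coefficients in bidegrees $(2*,*)$, and choose an orientation. The identity of $(R_\E,F_\E)$ gives a morphism $\E\to\HH(F_\E)$, which is an $E_\infty$-morphism when $\E$ is an $E_\infty$-ring spectrum. It is bijective on coefficients over $\ZZ$. Both spectra are cellular, so it is an isomorphism.
\end{proof}

\begin{ex}
The spectra $\MGL$, $\KGL$ and $\HZ$ are admissible. They map canonically to the realizations of the universal, multiplicative and additive laws. These maps are not isomorphisms: each of them kills the class of the unit $-1\in\ZZ^\times$, which has Chow degree one.
\end{ex}

\subsection{Riemann-Roch formulas}

\begin{cor}\label{cor:RR}
Let $(u,\theta):(R,F)\to(R',F')$ be a morphism of graded formal group laws, and let $\varphi:\HH(F)\to\HH(F')$ be the corresponding morphism. Let $\td_\theta$ be the multiplicative class whose value on a line bundle with first Chern class $t$ is $t/\theta^{-1}(t)$.

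Consider regular schemes of type {\rm(a)}, or of type {\rm(c)}, in Theorem \ref{thmA}. For a projective morphism $f:Y\to X$ with virtual tangent bundle $T_f$, and for a regular closed subscheme $Z\subset X$ with normal bundle $N$, one has
$$\varphi(f_*y)=f_*\big(\td_\theta(T_f)\cdot\varphi(y)\big),\qquad
\partial_{X,Z}\,\varphi(z)=\td_\theta(-N)\cdot\varphi(\partial_{X,Z}\,z)$$
for all $y\in\HH(F)^{**}(Y)$ and $z\in\HH(F)^{**}(X-Z)$.
\end{cor}

\begin{proof}
Both spectra are absolutely pure over these schemes, and $\varphi(c)=\theta^{-1}(c')$. So \cite[Th.~4.2.3 and 4.3.2]{Deg} apply.
\end{proof}

\section{Orientation theory at the characteristic}\label{sec:char}

\subsection{Landweber's construction without exactness}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $S=\Spec\FF_p$. For $t>0$, the groups $H^{s,t}(\FF_p,\ZZ/p)$ vanish by \cite{GL}, and the groups $H^{s,t}(\FF_p,\QQ)$ vanish by Quillen's computation of $K_*(\FF_p)$. Hence $H^{s,t}(\FF_p,\ZZ_{(p)})=0$ for $t>0$. The spectral sequence \eqref{eq:slice} then shows that the truncation map
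$$\LL_S\otimes\ZZ_{(p)}\longrightarrow L_{(p)}$$
is an isomorphism of $E_\infty$-algebras. So $\Phi_S$ restricts to a symmetric monoidal functor on the derived category of graded $L_{(p)}$-modules, which sends $L_{(p)}$ to $\MGL_{(p)}$. This is the algebra structure of the statement, and $\MGL_{(p)}\otimes_{L_{(p)}}R$ is $\HH_S(F)$. It realizes $F$ by the proof of Theorem \ref{thmA}(1).

The $x_i$ form a regular sequence, so $\Phi_S(\ZZ_{(p)})=\HZ_{(p)}$ by \eqref{eq:HM}. Regard $R_i$ as an $L$-module concentrated in degree $i$. Resolving it by free $\ZZ_{(p)}$-modules gives $\Phi_S(R_i)=\HZ\otimes R_i\langle i\rangle$.

The submodule $R_{\geq q}$ has a free resolution with generators in degrees at least $q$. So $\Phi_S(R_{\geq q})$ is $q$-effective. The quotient $R/R_{\geq q}$ is a filtered colimit of finite extensions of the modules $R_i$, $i<q$. Motivic cohomology vanishes in negative weights, so $\Phi_S(R/R_{\geq q})$ is right orthogonal to the $q$-effective spectra. Thus $\Phi_S(R_{\geq q})$ is the $q$-th effective cover of $\HH_S(F)$, and the $q$-th slice is $\Phi_S(R_q)$.
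\end{proof}

\begin{ex}
Suppose that $R$ is a localization of the quotient of $L_{(p)}$ by a homogeneous regular sequence. As $\Phi_S$ preserves colimits, $\HH_S(F)$ is obtained from $\MGL_{(p)}$ by the corresponding cones and telescopes. So, in characteristic $p$, the usual algebraic Morava K-theories and truncated Brown-Peterson spectra at $p$ are $E_\infty$-ring spectra.
\end{ex}

\subsection{Frobenius on Borel-Moore homology}

\begin{num}
From now on, $k$ is a perfect field of characteristic $p$, and $f:X\to\Spec k$ is separated of finite type. For an absolute spectrum $\E$, put
$$\E^{\BM}_{n,w}(X)=\Hom\big(f_!\un_X(w)[n],\E_k\big).$$
We refer to \cite{DegBiv} for these groups. They are covariant for proper morphisms and contravariant for open immersions, and they have localization sequences. If $\E$ is oriented and $X$ is smooth of pure dimension $d$, the fundamental class $[X]$ gives isomorphisms $\E^{a,b}(X)\simeq\E^{\BM}_{2d-a,d-b}(X)$, under which pushforwards become Gysin morphisms. We write $\Omega_w(X)=\MGL^{\BM}_{2w,w}(X)$.

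Let $\sigma$ be the Frobenius automorphism of $\Spec k$ and let $X^{(p)}$ be the base change of $X$ along $\sigma$. Since $\E_k$ comes from $\FF_p$, base change gives an isomorphism $\sigma^*:\E^{\BM}_{**}(X)\to\E^{\BM}_{**}(X^{(p)})$. The relative Frobenius $\phi_{X/k}:X\to X^{(p)}$ is a finite homeomorphism. We put
$$\Fr=(\sigma^*)^{-1}\circ(\phi_{X/k})_*:\ \E^{\BM}_{n,w}(X)\longrightarrow\E^{\BM}_{n,w}(X).$$
Each of the two factors commutes with proper pushforwards, with localization sequences and with morphisms of absolute spectra. Hence so does $\Fr$. If $\E$ is a ring spectrum, $\Fr$ is in particular linear over $\E^{**}(\ZZ)$.
\end{num}

\begin{num}\label{num:niveau}
Fix a weight $w$ and filter $X$ by the dimension of its closed subsets. An integral $k$-scheme is generically smooth, so the resulting niveau spectral sequence takes the form
$$E^1_{j,i}=\bigoplus_{\dim x=j}\MGL^{2(j-w)-i,\,j-w}(\kappa(x))\ \Longrightarrow\ \MGL^{\BM}_{2w+i,w}(X).$$
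Here $i$ is the Chow degree, and the differentials are $d^r:E^r_{j,i}\to E^r_{j-r,i-1}$. By Proposition \ref{prop:fields}, $E^1_{j,i}=0$ for $i<0$, and
$$E^1_{j,0}=\bigoplus_{\dim x=j}L_{w-j},\qquad E^1_{j,1}=\bigoplus_{\dim x=j}\kappa(x)^\times\otimes L_{w-j+1}.$$
We write $N_0\subset N_1\subset\cdots$ for the induced filtration on $\Omega_*(X)$, so that $N_j/N_{j-1}=E^\infty_{j,0}$. The operator $\Fr$ acts on the whole spectral sequence.
\end{num}

\begin{lm}\label{lm:eigen}
The operator $\Fr$ is multiplication by $p^j$ on $E^1_{j,0}$. For $j\geq1$, it is multiplication by $p^{j-1}$ on $E^1_{j,1}$.
\end{lm}

\begin{proof}
Let $\kappa$ be the residue field of a point of dimension $j$. On the corresponding summand, $\Fr$ is the Gysin morphism $\phi_*$ of the absolute Frobenius $\phi$ of $\Spec\kappa$. As $k$ is perfect, $\phi$ has degree $p^j$. The element $\phi_*(1)$ of $\MGL^{0,0}(\kappa)=\ZZ$ equals $p^j$, as one sees from its image in $K_0(\kappa)$. The projection formula gives $\Fr\circ\phi^*=p^j$.

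In Chow degree $0$, $\phi^*$ is the identity, which proves the first assertion. In Chow degree $1$, $\phi^*$ is multiplication by $p$, by the naturality in Proposition \ref{prop:fields}. So $p\,\Fr=p^j$ on $\kappa^\times\otimes L_{w-j+1}$. This group has no $p$-torsion, because $\kappa^\times$ has none and $L$ is a free abelian group.
\end{proof}

\begin{prop}\label{prop:split}
One has $N_0\otimes\ZZ_{(p)}\simeq\CH_0(X)\otimes L_{(p)}$. For $m\geq\dim X$, the operator
\begin{equation}\label{eq:tau}
\tau=\prod_{j=1}^m\frac{\Fr-p^j}{1-p^j}
\end{equation}
is an $L$-linear projector of $\Omega_*(X)\otimes\ZZ_{(p)}$ onto this submodule, and it does not depend on $m$.
\end{prop}

\begin{proof}
For $w=0$, the differential $d^1:E^1_{1,1}\to E^1_{0,0}$ is the divisor map, up to sign. Indeed, one may normalize the curves involved. The residue of a unit at a closed point is then its valuation \cite[\S3.1]{Deg}, and pushforward between closed points multiplies by the degree. As $d^1$ is $L$-linear, we get $E^2_{0,0}=\CH_0(X)\otimes L_w$ for every $w$.

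For $r\geq2$, the differential $d^r:E^r_{r,1}\to E^r_{0,0}$ commutes with $\Fr$. By Lemma \ref{lm:eigen}, $(p^{r-1}-1)\,d^r=0$. So $d^r$ vanishes after tensoring with $\ZZ_{(p)}$. No nonzero differential leaves $E^r_{0,0}$, and the first assertion follows.

The integers $1-p^j$ are units of $\ZZ_{(p)}$. By Lemma \ref{lm:eigen}, $\Fr-p^j$ maps $N_j$ into $N_{j-1}$. Hence $\tau$ maps $N_m\otimes\ZZ_{(p)}=\Omega_*(X)\otimes\ZZ_{(p)}$ into $N_0\otimes\ZZ_{(p)}$. On $N_0$ the operator $\Fr$ is the identity, and so is every factor of \eqref{eq:tau}. Thus $\tau$ is a projector, and further factors do not change it.
\end{proof}

\subsection{Riemann-Roch without denominators}

The following is the precise form of Theorem \ref{thmD}.

\begin{thm}\label{thm:RRp}
Let $(R,F)$ be a graded formal group law over a $\ZZ_{(p)}$-algebra. The classes of closed points define an injection
$$\iota^F:\CH_0(X)\otimes R\longrightarrow\HH(F)^{\BM}_{2*,*}(X),$$
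and formula \eqref{eq:tau} defines an $R$-linear retraction $\tau^F$ of $\iota^F$. It commutes with proper pushforwards and with restrictions to open subschemes. If $\varphi:\HH(F)\to\HH(F')$ corresponds to a morphism $(u,\theta)$, then
$$\tau^{F'}\circ\varphi=(1\otimes u)\circ\tau^F.$$
\end{thm}

\begin{proof}
The object $f_!\un_X$ is compact \cite[\S4.2]{CD}, and $\Gamma(f_!\un_X;\MGL)$ is connective by \ref{num:niveau}. As in the proof of Theorem \ref{thmA}(2), Lemma \ref{lm:proj} gives
$$\HH(F)^{\BM}_{2*,*}(X)\simeq\Omega_*(X)\otimes_LR.$$
The operator $\Fr$ is $R$-linear and commutes with $\MGL\to\HH(F)$, so it corresponds to $\Fr\otimes1$. Extending scalars in Proposition \ref{prop:split} gives $\iota^F$ and $\tau^F$.

The projector $\iota^F\tau^F$ is a polynomial in $\Fr$. It therefore commutes with proper pushforwards, with open restrictions and with $\varphi$. A closed point of $X$ is \'etale over $k$, so its fundamental class is the unit, whatever the orientation. It follows that $\varphi\circ\iota^F=\iota^{F'}\circ(1\otimes u)$. The map $\iota^F$ also commutes with pushforwards and restrictions. As the maps $\iota$ are injective, we obtain the stated compatibilities for $\tau^F$.
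\end{proof}

\begin{cor}\label{cor:HS}
Let $P\in\ZZ[c_1,\ldots,c_d]$ be homogeneous of degree $d$. Assume that $p^s$ divides the Chern number $\int_MP(T_M)$ of every smooth projective complex variety $M$ of dimension $d$. Then for every smooth $k$-scheme $X$ of pure dimension $d$, proper or not, the zero-cycle $P(T_X)$ is divisible by $p^s$ in $\CH_0(X)$.
\end{cor}

\begin{proof}
Consider the morphism $\varphi:\MGL\to\HZ\otimes\MGL$. It induces the Hurewicz map $h:L\to\ZZ[b]$ on coefficients. The geometric part of the Borel-Moore homology of the target is $\CH_*(X)\otimes\ZZ[b]$, and $\Fr$ acts on $\CH_j(X)$ by $p^j$. On this group, \eqref{eq:tau} is thus the projection to $\CH_0(X)\otimes\ZZ_{(p)}[b]$.

By the change of orientation formula for fundamental classes \cite[\S3]{DegBiv}, $\varphi([X])=\sum_\alpha c_\alpha(-T_X)\,b^\alpha$, where the $c_\alpha$ are the Conner-Floyd classes. As $\varphi$ commutes with $\Fr$, we obtain
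$$\sum_{|\alpha|=d}c_\alpha(-T_X)\,b^\alpha=(1\otimes h)(\tau[X]),\qquad\text{with }\tau[X]\in\CH_0(X)\otimes L_d\otimes\ZZ_{(p)}.$$

The classes $c_\alpha(-T)$, $|\alpha|=d$, form a basis of the integral Chern polynomials of degree $d$. Write $P=\sum n_\alpha c_\alpha(-T)$, and let $\ell$ be the linear form sending $b^\alpha$ to $n_\alpha$. Then $\ell h[M]=\int_MP(T_M)$. By Milnor's theorem, the classes $[M]$ generate $L_d$, so $\ell h(L_d)\subset p^s\ZZ$. Applying $1\otimes\ell$ to the last display shows that $P(T_X)$ vanishes in $\CH_0(X)\otimes\ZZ_{(p)}/p^s=\CH_0(X)/p^s$.
\end{proof}

\begin{ex}
For curves in characteristic $2$, the canonical class is divisible by $2$ over the ground field. This case is known from Mumford's canonical theta characteristic \cite{Mum}. For surfaces, the zero-cycle $c_1^2+c_2$ is divisible by $4$ when $p=2$, and by $3$ when $p=3$.

Both hypotheses are needed. On a smooth conic without rational points, $c_1$ generates $\CH_0\simeq\ZZ$. Such conics exist over imperfect fields of characteristic $2$, and over perfect fields of odd characteristic.
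\end{ex}

For a smooth variety of dimension $d$, Grothendieck's formula for Chern classes shows that the kernel of $\CH_0\to K_0$ is killed by $(d-1)!$. The characteristic contributes nothing to this kernel.

\begin{cor}\label{cor:G}
For every separated $k$-scheme $X$ of finite type, the map $\CH_0(X)\otimes\ZZ_{(p)}\to G_0(X)\otimes\ZZ_{(p)}$ has a retraction compatible with proper pushforwards.
\end{cor}

\begin{proof}
Pushforward along the absolute Frobenius of $X$ acts on Quillen's spectral sequence $\bigoplus_{\dim x=j}K_i(\kappa(x))\Rightarrow G_i(X)$ \cite[\S7.5]{Qui73}. On $K_0(\kappa(x))$ it is multiplication by $p^j$. On $K_1(\kappa(x))$, for $j\geq1$, it is the norm $a\mapsto a^{p^{j-1}}$. The first differential is the divisor map. These are the only facts used in the proof of Proposition \ref{prop:split}, which therefore applies unchanged.
\end{proof}

\end{document}
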